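\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\bL}{\mathbb L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bj}{\mathbf j}
\newcommand{\bw}{\mathbf w}
\newcommand{\Nik}{\mathbb N_{\vec r,d}(\vec\beta,\vec L)}

\title{Adaptive estimation over anisotropic Nikolskii classes\\ via rank thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lepski (2015) found the minimax rates under $\bL_p$-loss, $1\le p\le\infty$, over
anisotropic Nikolskii classes in the Gaussian white noise model, and showed that they
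are attainable without knowledge of the class. We give a short proof of this result,
based on a different and explicit estimator. In each block of tensor-product wavelet
coefficients, the $k$-th largest coefficient is compared with a threshold depending on
$k$. The analysis uses a union bound, H\"older's inequality and geometric series. It
also gives somewhat more: one estimator serves all $p$ and all degrees of smoothness,
the integrability index $1$ is allowed, and the upper and lower bounds have the same
dependence on the radii of the class.
\end{abstract}

\section{Introduction}

\subsection{Statistical model and $\bL_p$-risk}

Let $Q=(0,1)^d$, and let $f\in\bL_2(\bR^d)$ be an unknown function vanishing outside
$Q$. Given a white noise $W$ and a noise level $\e\in(0,1)$, we observe
\[
X_\e(g)=\int fg+\e\int g\,\mathrm dW,\qquad g\in\bL_2(\bR^d).
\]
Write $\|\cdot\|_p$ for the norm of $\bL_p(Q)$, and identify functions that agree almost
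everywhere. For $p\in[1,\infty]$ and $q\in[1,\infty)$, the risk of an estimator
$\tilde f$ and the minimax risk over a set $\bF$ are
\[
\cR^{(p)}_\e[\tilde f;f]=\big(\bE_f\|\tilde f-f\|_p^q\big)^{1/q},\qquad
\phi_\e(\bF)=\inf_{\tilde f}\sup_{f\in\bF}\cR^{(p)}_\e[\tilde f;f].
\]
This is the setting of \citet{L15}, including the convention on the support, except
that the cube there is $(-b,b)^d$. An affine change of variables alters the noise
level, the norms and the radii below by constant factors only, so the choice of cube is
immaterial.

\subsection{Adaptive estimation}

An estimator is \emph{rate-adaptive} over a collection of classes if, on each class
$\bF$ of the collection, its maximal risk is $O(\phi_\e(\bF))$ as $\e\to0$. Our
collection consists of the Nikolskii classes $\Nik$. Their members have smoothness
$\beta_i$ in the $i$-th direction, measured in $\bL_{r_i}$, and both indices may change
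with the direction.

\subsection{Historical notes}

\paragraph{Univariate functions.}
Over Besov classes, wavelet thresholding \citep{DJKP} and local bandwidth selection
\citep{LMS} are adaptive up to logarithmic factors. Data-driven thresholds remove
these factors \citep{Jud,JS}. For a recent treatment of $\ell_p$-loss by model
selection, see \citet{LMR}. Over H\"older classes, \citet{SH} constructed one estimator
that is adaptive for all $p$ at once.

Thresholds of order $\sqrt{\ln(N/k)}$ for the $k$-th largest of $N$ observations come
from false discovery rate control \citep{AB,ABDJ} and from model selection \citep{BM}.
The matching bound on the ordered noise is familiar from the analysis of Slope
\citep{BLT}.

\paragraph{Multivariate functions.}
\citet{NvS} and \citet{Neu} showed that thresholding in a tensor-product wavelet basis
adapts to anisotropy under $\bL_2$-loss. For general $p$ and $\vec r$, pointwise
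selection among kernel estimators gives adaptation up to logarithmic factors; see
\citet{KLP1,KLP2} and, for density models, \citet{GL} and \citet{LW}.

\citet{L15} removed the logarithmic loss, outside the boundary cases recalled in
Section~\ref{sec:adapt}, and determined when uniformly consistent estimation is
possible. His estimator is selected from an infinite family of kernel estimators whose
bandwidths are functions. The proof relies on upper functions for $\bL_p$-norms of
Gaussian fields, developed in a separate paper \citep{L16}, on the strong maximal
theorem, on anisotropic embedding theorems, and on a delicate construction of oracle
bandwidths. We know of no other proof in this generality.

\subsection{Objectives}

We prove the lower bound and the adaptive upper bound of \citet[Theorems 2 and 3;
numbers refer to the arXiv version]{L15} without these tools. The upper bound is
established for a new estimator. We make no claim about Lepski's kernel selection rule
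or its oracle inequality. Apart from textbook inequalities, Fano's among them, the only
result we quote is the existence of the periodic Meyer basis.

The argument has two steps. First, in each wavelet block, the ordered errors of our
estimator are dominated both by the ordered signal and by the typical size of the
ordered noise. This makes the problem deterministic, as in the optimal recovery
argument of \citet{DJKP}. Second, we group the errors by their relative rank $2^{-u}$
within their block. At this rank the signal obeys H\"older-type bounds with constants
$L_i2^{u/r_i}$, and the noise level is $\e\sqrt{u+1}$. So each $u$ calls only for the
classical balance of bias and variance over an anisotropic H\"older class, and it
remains to sum over $u$. Balancing the directions separately at each level of a
rearrangement is in the spirit of the embedding theorems of \citet{Kol}. Slicing the
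error by size is also used by \citet{KLP1} and \citet{L15}.

\paragraph{Notation.}
The constants $c,C>0$ may depend on $d,p,q,\vec\beta,\vec r$, but never on $\vec L$,
$\e$ or $f$. We write $a\asymp b$ if $ca\le b\le Ca$. The meaning of ``$\e$ small
enough'' may depend on $\vec L$. For $a\in\bR^N$, we denote by
$a^*_1\ge\dots\ge a^*_N$ the ordered absolute values of its coordinates. The
\emph{rank} of a coordinate is its position in this list, with ties broken by index.

\subsection{Organization of the paper}

Section~\ref{sec:rule} defines the estimator and states its blockwise property,
Theorem~\ref{th:block}. Section~\ref{sec:adapt} states the lower and upper bounds,
Theorems~\ref{th:lower} and~\ref{th:upper}, and Section~\ref{sec:open} lists two open
questions. The theorems are proved in Sections~\ref{sec:p1}--\ref{sec:p3}, and two
short lemmas in the Appendix.

\section{Thresholding rule and blockwise inequality}\label{sec:rule}

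\subsection{Wavelet blocks}

For a function $\chi$ on $\bR$ and $j\ge1$, put $n_j=2^{j-1}$ and
\[
\chi_{j,l}(x)=\sum_{z\in\bZ}\chi\big(n_j(x+z)-l\big),\qquad 0\le l<n_j .
\]
Let $\psi$ be a Meyer wavelet. It is a real Schwartz function whose Fourier transform
is supported in $\{2\pi/3\le|\zeta|\le8\pi/3\}$. With $n_0=1$ and $\psi_{0,0}\equiv1$,
the functions $\sqrt{n_j}\,\psi_{j,l}$ form an orthonormal basis of $\bL_2(0,1)$
\citep[Section 9.3]{Dau}.

For $\bj\in\bZ_+^d$, let $|\bj|=\sum_ij_i$ and $N_\bj=\prod_in_{j_i}$, so that
$2^{|\bj|-d}\le N_\bj\le2^{|\bj|}$. The \emph{block} $\bj$ consists of the $N_\bj$
products $\prod_i\psi_{j_i,l_i}(x_i)$, which we enumerate as $\Psi_{\bj,l}$,
$1\le l\le N_\bj$.

If $|\chi(x)|\le B/(1+x^2)$, then $\sum_l|\chi_{j,l}|\le CB$ and
$\int_0^1|\chi_{j,l}|\le CB/n_j$. Take $\chi=\psi$, multiply over the coordinates, and
use $\|g\|_s\le\|g\|_1^{1/s}\|g\|_\infty^{1-1/s}$. For every nonempty set $S$ of
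indices, this gives
\begin{equation}\label{eq:loc}
\Big\|\sum_{l\in S}|\Psi_{\bj,l}|\Big\|_s\le C\,(|S|/N_\bj)^{1/s},
\qquad 1\le s\le\infty .
\end{equation}
The same bound holds with $CB$ in place of $C$ if $\psi$ is replaced by $\chi$ in one
coordinate.

We have $f=\sum_{\bj,l}\theta_{\bj,l}\Psi_{\bj,l}$ in $\bL_2(Q)$, where
$\theta_{\bj,l}=N_\bj\int f\Psi_{\bj,l}$. The empirical coefficients are
\[
Y_{\bj,l}=N_\bj X_\e(\mathbf 1_Q\Psi_{\bj,l})=\theta_{\bj,l}+\sigma_\bj\,\xi_{\bj,l},
\qquad \sigma_\bj=\e\sqrt{N_\bj},
\]
with independent standard normal variables $\xi_{\bj,l}$.

\subsection{Thresholding rule}

Put $t_{\bj,k}=\sqrt{(8q+4)\ln(eN_\bj/k)}$ for $1\le k\le N_\bj$. If $Y_{\bj,l}$ has
rank $k$ in its block, set
\begin{equation}\label{eq:est}
\hat\theta_{\bj,l}=Y_{\bj,l}\,\mathbf 1\{|Y_{\bj,l}|>3\sigma_\bj t_{\bj,k}\},
\qquad\text{and let}\qquad
\hat f=\sum_{\bj,l}\hat\theta_{\bj,l}\Psi_{\bj,l}\quad\text{on }Q.
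\end{equation}
The estimator depends on $q$, but not on $p$ or on any class. Unlike the false
discovery rate procedure, the rule treats every rank separately, so it may discard a
large coefficient and keep a smaller one. The benefit of reducing the largest
coefficients, when several losses are considered together, was noticed by \citet{SH}.

\subsection{Blockwise inequality}

Let $\delta_{\bj,l}=\hat\theta_{\bj,l}-\theta_{\bj,l}$. Call the block $\bj$
\emph{regular} if $\xi^*_{\bj,k}\le t_{\bj,k}$ for all $k$, and put
\[
Z=\sum_{\bj\text{ not regular}}\Big\|\sum_l\delta_{\bj,l}\Psi_{\bj,l}\Big\|_\infty .
\]

\begin{theorem}\label{th:block}
For every $f\in\bL_2(Q)$, the sum defining $\hat f$ is almost surely finite, and
$(\bE Z^q)^{1/q}\le C\e$. In every regular block,
\begin{equation}\label{eq:block}
\delta^*_{\bj,k}\le6\min\big\{\sigma_\bj t_{\bj,k},\ \theta^*_{\bj,\lceil k/4\rceil}\big\},
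\qquad 1\le k\le N_\bj .
\end{equation}
\end{theorem}

\section{Adaptive estimation}\label{sec:adapt}

\subsection{Anisotropic Nikolskii classes}

Let $\Delta_{h,i}g(x)=g(x+h\mathbf e_i)-g(x)$, where $\mathbf e_i$ is the $i$-th
coordinate vector, and let $\Delta^m_{h,i}$ be the $m$-th power of this operator.

\begin{definition}
Let $\vec\beta,\vec L\in(0,\infty)^d$ and $\vec r\in[1,\infty]^d$. A function
$f\in\bL_2(\bR^d)$ vanishing outside $Q$ belongs to $\Nik$ if, for each $i$, there is
an integer $m_i>\beta_i$ such that
\[
\|f\|_{r_i}\le L_i,\qquad
\|\Delta^{m_i}_{h,i}f\|_{\bL_{r_i}(\bR^d)}\le L_i|h|^{\beta_i}\quad\text{for all }h\in\bR .
\]
\end{definition}

\subsection{Main results}

Following \citet{L15}, set $p^*=\max\{p,r_1,\dots,r_d\}$ and
\begin{gather*}
\frac1\beta=\sum_i\frac1{\beta_i},\qquad
\frac1\omega=\sum_i\frac1{\beta_ir_i},\qquad
L_\beta=\prod_iL_i^{1/\beta_i},\\
\tau(s)=1-\frac1\omega+\frac1{s\beta},\qquad
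\varkappa(s)=\omega\Big(2+\frac1\beta\Big)-s,
\end{gather*}
with $\varkappa(\infty)=-\infty$. The parameters fall into four zones, with the
following rates $\rho_\e$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{lll}
\text{(I)}&\varkappa(p)>0:&\rho_\e=(L_\beta\e^2)^{\frac\beta{2\beta+1}};\\
\text{(II)}&\varkappa(p)\le0,\ \tau(p^*)>0:&
\rho_\e=L_\beta^{\frac{1-2/p}{2\tau(2)}}(\e^2|\ln\e|)^{\frac{\tau(p)}{2\tau(2)}};\\
\text{(III)}&\varkappa(p)\le0,\ \tau(p^*)\le0,\ p^*>p:&
\rho_\e=\bar L^{\,1-(2+1/\beta)\mathfrak a}(L_\beta\e^2|\ln\e|)^{\mathfrak a};\\
\text{(IV)}&\varkappa(p)\le0,\ \tau(p^*)\le0,\ p^*=p:&\rho_\e=\min_iL_i .
\end{array}
\]
In zone (III) we have used
\[
\mathfrak a=\frac{\omega(1/p-1/p^*)}{1-\omega(2+1/\beta)/p^*},\qquad
L^*=\min_{i:\,r_i=p^*}L_i,\qquad
\bar L=\begin{cases}L^*,&\tau(p^*)<0,\\ \min\{L^*,L_\beta^\beta\},&\tau(p^*)=0.\end{cases}
\]

\subsubsection{Lower bound}

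\begin{theorem}\label{th:lower}
For all $p,q,\vec\beta,\vec r$ there is $c>0$ such that, for every $\vec L$,
\[
\liminf_{\e\to0}\rho_\e^{-1}\phi_\e\big(\Nik\big)\ge c .
\]
\end{theorem}

In particular, no estimator is uniformly consistent in zone (IV).

\subsubsection{Adaptive upper bound}

\begin{theorem}\label{th:upper}
Fix $q\ge1$, and let $\hat f$ be the estimator \eqref{eq:est}. Let $p\in[1,\infty]$,
$\vec\beta\in(0,\infty)^d$ and $\vec r\in[1,\infty]^d$ lie in zone {\rm(I)}, {\rm(II)}
or {\rm(III)}. Put $\mu_\e=|\ln\e|^{1/p}$ if $\varkappa(p)=0$, and $\mu_\e=1$
otherwise. There is $C<\infty$ such that, for every $\vec L$,
\[
\limsup_{\e\to0}\ (\mu_\e\rho_\e)^{-1}\sup_{f\in\Nik}\cR^{(p)}_\e[\hat f;f]\le C .
\]
\end{theorem}

We compare these statements with those of \citet{L15}.

$1^0.$ Since $\varkappa(p)/(\omega p)=\tau(p)+2/p-1$ for finite $p$ and $\omega$, zones
(I)--(III) make up his set $\mathcal P^{\rm consist}$. His upper bound assumes
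$\max_i\beta_i\le\ell$ for a known $\ell$, uses an estimator depending on $p$, and
requires $\min_ir_i>1$ when $1<p<\infty$. The exact rate for $\min_ir_i=1$ is left open
there. Theorems~\ref{th:lower} and~\ref{th:upper} settle it whenever
$\varkappa(p)\ne0$.

$2^0.$ In zones (I) and (II), $\rho_\e$ is exactly his lower bound, including the
dependence on $\vec L$. In zone (III), his lower bound is
$(L_\beta\e^2|\ln\e|)^{\mathfrak a}$, and his upper bound is $L^*$ times larger. He
assumes $\min_iL_i\ge L_0$. Then $L_0\le\bar L\le L^*$, and the exponent of $\bar L$
lies in $[0,1)$. So $\rho_\e$ lies between his two bounds, up to constants depending on
$L_0$, and both bounds follow from ours.

$3^0.$ For $\varkappa(p)=0$ the two theorems differ by the factor $|\ln\e|^{1/p}$. This
is the gap described in the remarks after his Theorem~3. (In part 3 of that theorem,
the exponent of the logarithm is misprinted in the arXiv version.)

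\section{Open problems}\label{sec:open}

We do not determine the exact power of the logarithm when $\varkappa(p)=0$. It would
also be interesting to carry the argument over to density estimation. There the
empirical coefficients are dependent and their variances involve $f$, so
Theorem~\ref{th:block} needs a substitute.

\section{Proof of Theorem \ref{th:block}}\label{sec:p1}

Fix a block and drop the index $\bj$. Write $k'=\lceil k/2\rceil$. Since
$\ln(eN/k)\ge1$, we have $t_{k'}\le\sqrt2\,t_k$. Also, for all $a,b\in\bR^N$,
\begin{equation}\label{eq:sum}
(a+b)^*_k\le a^*_{k'}+b^*_{k'},
\end{equation}
because at most $2(k'-1)<k$ indices $l$ satisfy $|a_l|>a^*_{k'}$ or $|b_l|>b^*_{k'}$.

$1^0.$ \emph{Regular blocks.} The rule changes the observation of rank $k$ by at most
$3\sigma t_k$, and $t_k$ decreases in $k$. Hence $(\hat\theta-Y)^*_k\le3\sigma t_k$,
and \eqref{eq:sum} gives
\[
\delta^*_k\le3\sigma t_{k'}+\sigma\xi^*_{k'}\le4\sigma t_{k'}\le6\sigma t_k .
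\]
If the observation of rank $k$ is kept, then $Y_k^*>3\sigma t_k$, so
\[
Y^*_k\le\theta^*_{k'}+\sigma\xi^*_{k'}\le\theta^*_{k'}+\sqrt2\,\sigma t_k
\le\theta^*_{k'}+Y^*_k/2 .
\]
Thus, kept or not, the observation of rank $k$ yields an estimate of modulus at most
$2\theta^*_{k'}$. This bound is nonincreasing in $k$, so
$\hat\theta^*_k\le2\theta^*_{k'}$ for all $k$. By \eqref{eq:sum},
$\delta^*_k\le\hat\theta^*_{k'}+\theta^*_{k'}\le3\theta^*_{\lceil k/4\rceil}$. This
proves \eqref{eq:block}.

$2^0.$ \emph{Other blocks.} We use $\binom Nk\le(eN/k)^k$, the bound
$\bP(|\xi_1|>t)\le e^{-t^2/2}$, and $(eN/k)^k\ge N$ for $1\le k\le N$. They give
\[
\bP(\xi^*_k>t_k)\le\binom Nk e^{-kt_k^2/2}\le(eN/k)^{-(4q+1)k}\le N^{-4q-1}.
\]
So the block fails to be regular with probability at most $N^{-4q}$. In every case
$\max_l|\delta_l|\le\sigma(3t_1+\sum_l|\xi_l|)$, and the right side has
$\bL_{2q}(\bP)$-norm at most $C\e N^{3/2}$. By \eqref{eq:loc} and the Cauchy--Schwarz
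inequality, the contribution of the block to $Z$ has $\bL_q(\bP)$-norm at most
$C\e N^{3/2}N^{-2}$. Since $\sum_\bj N_\bj^{-1/2}<\infty$, we get
$(\bE Z^q)^{1/q}\le C\e$.

$3^0.$ \emph{Finiteness.} By the Borel--Cantelli lemma, almost surely all but finitely
many blocks are regular. If a regular block keeps an observation, step $1^0$ shows that
$\theta^*_1>\sigma$. Then some coefficient of $f$ in the orthonormal basis exceeds $\e$
in modulus, which can happen in at most $\|f\|_2^2/\e^2$ blocks. \qed

\section{Proof of Theorem \ref{th:lower}}\label{sec:p2}

\subsection{Two sequences}

The following quantities govern both the lower and the upper bound. Put
$\nu=\beta/(2\beta+1)$ and $\alpha=\nu/\omega$. For integers $u\ge0$, define
\begin{gather*}
M_i(u)=L_i2^{u/r_i},\qquad M(u)=\prod_iM_i(u)^{1/\beta_i}=L_\beta2^{u/\omega},\\
P_u=\big(\e^2(u+1)M(u)\big)^\nu=\big(L_\beta\e^2(u+1)\big)^\nu2^{\alpha u},\\
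T_u=\min\big\{(2^{-u}M(u))^\beta,\ M_1(u),\dots,M_d(u)\big\}.
\end{gather*}
Here $P_u$ is the usual rate for H\"older constants $M_i(u)$ and noise level
$\e\sqrt{u+1}$. The sequence $T_u$ is a minimum of $d+1$ geometric sequences. Hence
$T_u=\Lambda2^{\gamma u}$ for all large $u$, where
\[
\gamma=\min\{\beta(1/\omega-1),\ 1/r_1,\dots,1/r_d\},
\]
and $\Lambda$ is the least initial term among those sequences that have exponent
$\gamma$. Since $L_\beta^\beta$ is a weighted geometric mean of the $L_i$, we have
$\Lambda\ge\min_iL_i$. The next lemma is a direct computation, given in the Appendix.

\begin{lemma}\label{lem:cross}
In zone {\rm(I)}, $\alpha<1/p$. In zone {\rm(IV)}, $\min\{\alpha,\gamma\}\ge1/p$. In
zones {\rm(II)} and {\rm(III)}, $\gamma<1/p\le\alpha$, and for $\e$ small enough there
is an integer $U\asymp|\ln\e|$ such that $T_u=\Lambda2^{\gamma u}$ for $u\ge U$ and
\[
P_U\asymp T_U\asymp2^{U/p}\rho_\e .
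\]
\end{lemma}

\subsection{General construction}

We show, by the classical construction with disjoint bumps, that
\begin{equation}\label{eq:lower}
\phi_\e\big(\Nik\big)\ge c\,2^{-u/p}\min\{P_u,T_u\}\qquad\text{for every }u\ge2 .
\end{equation}
Let $A=\min\{P_u,T_u\}$, $K=2^u$, $D_i=\lceil(M_i(u)/A)^{1/\beta_i}\rceil$ and
$D=\prod_iD_i$. Then $D\ge M(u)A^{-1/\beta}$. The inequalities $A\le M_i(u)$,
$A\le(M(u)/K)^\beta$ and $A\le P_u$ give, respectively,
\begin{equation}\label{eq:three}
AD_i^{\beta_i}\le2^{\beta_i}L_iK^{1/r_i},\qquad D\ge K,\qquad A^2/D\le\e^2(u+1).
\end{equation}
Cut $Q$ into $D$ boxes with sides $1/D_1,\dots,1/D_d$, and form
$R=\lfloor D/K\rfloor\ge D/(2K)$ disjoint groups of $K$ boxes. Fix a smooth function
$g$ with compact support in $Q$ and $\|g\|_\infty=1$. Let $g_{l,w}$ be its copy,
translated and dilated to fit the $w$-th box of the $l$-th group. For a small constant
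$c_0$, put
\[
f_\bw=c_0A\sum_{l=1}^Rg_{l,w_l},\qquad\bw\in\{1,\dots,K\}^R .
\]
The support of $f_\bw$ has measure at most $1/K$, so $\|f_\bw\|_{r_i}\le c_0L_i$. With
$m=\lfloor\beta_i\rfloor+1$, the first inequality in \eqref{eq:three} gives
\begin{align*}
\|\Delta^m_{h,i}f_\bw\|_{\bL_{r_i}(\bR^d)}
&\le\min\big\{2^m\|f_\bw\|_{r_i},\ |h|^m\|\partial_i^mf_\bw\|_{r_i}\big\}\\
&\le Cc_0AK^{-1/r_i}\min\{1,(D_i|h|)^m\}\le Cc_0L_i|h|^{\beta_i}.
\end{align*}
Thus $f_\bw\in\Nik$ if $c_0$ is small.

Let $\bw$ be uniformly distributed. If $\bw$ and $\bw'$ differ in one coordinate, the
Kullback--Leibler divergence between the two laws of the observation is
\[
\frac{\|f_\bw-f_{\bw'}\|_2^2}{2\e^2}\le c_0^2(u+1)\le\frac{\ln K}4,
\]
again for small $c_0$. Fano's inequality \citep[Section 2.7]{Tsy} says that, for $K$
laws with pairwise divergences at most $I$, every test has average error probability at
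least $1-(I+\ln2)/\ln K$. We apply it conditionally on the other coordinates of $\bw$.
As $K\ge4$, every estimator of $w_l$ errs with probability at least $1/4$.

Given $\tilde f$, let $\tilde w_l$ minimize over $w$ the $\bL_p$-distance between
$\tilde f$ and $c_0Ag_{l,w}$ on the $l$-th group. If $\tilde w_l\ne w_l$, the distance
between $\tilde f$ and $f_\bw$ on that group is at least
$\frac12c_0A\|g\|_pD^{-1/p}$. Let $V$ be the proportion of such groups. When $V>0$,
\[
\|\tilde f-f_\bw\|_p\ge cA(VR/D)^{1/p}\ge cAK^{-1/p}V .
\]
Since $\bE V\ge1/4$ and $q\ge1$, this proves \eqref{eq:lower}.

\subsection{Derivation of the lower bounds}

In zone (I), take $u=2$ in \eqref{eq:lower}; then $T_2\ge P_2\ge\rho_\e$ for $\e$ small
enough. In zones (II) and (III), take $u=U$. In zone (IV), let $u\to\infty$. Then
$2^{-u/p}P_u\to\infty$, and eventually $2^{-u/p}T_u\ge\Lambda\ge\min_iL_i$. \qed

\section{Proof of Theorem \ref{th:upper}}\label{sec:p3}

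\subsection{Preliminary facts}

The assumption $f\in\Nik$ is used only through the following lemma, proved in the
Appendix by summation by parts.

\begin{lemma}\label{lem:coef}
If $f\in\Nik$, then
$\theta^*_{\bj,k}\le CL_i2^{-\beta_ij_i}(N_\bj/k)^{1/r_i}$ for all $i$, $\bj$ and $k$.
\end{lemma}

\subsection{Slicing and key proposition}

For $u\ge0$, let $S_{\bj,u}$ be the set of indices $l$ such that the rank $k$ of
$\delta_{\bj,l}$ in its block satisfies $2^{-u-1}<k/N_\bj\le2^{-u}$. These sets
partition the block. Moreover $|S_{\bj,u}|\le2^{-u}N_\bj$, so $S_{\bj,u}$ is empty when
$|\bj|<u$. If the block is regular, \eqref{eq:block} and Lemma~\ref{lem:coef} show that
$|\delta_{\bj,l}|\le CA_{\bj,u}$ for $l\in S_{\bj,u}$, where
\[
A_{\bj,u}=\min\big\{\e\sqrt{u+1}\,2^{|\bj|/2},\ M_1(u)2^{-\beta_1j_1},\dots,
M_d(u)2^{-\beta_dj_d}\big\}.
\]
Put $G_u=\sum_{\bj\text{ regular}}\sum_{l\in S_{\bj,u}}\delta_{\bj,l}\Psi_{\bj,l}$.
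Then
\begin{equation}\label{eq:dec}
\|\hat f-f\|_p\le\Big\|\sum_{u\ge0}G_u\Big\|_p+Z .
\end{equation}
All these series are parts of the orthogonal expansion of $\hat f-f\in\bL_2(Q)$, so
they may be regrouped freely. The triangle inequality in any $\bL_s$ applies to them,
by passing to an almost everywhere convergent subsequence.

\begin{proposition}\label{prop:key}
For all $u\ge0$, $s\in[1,\infty]$ and $\eta\in(0,1]$, almost surely,
\begin{align}
\|G_u\|_s&\le C_\eta\,2^{-u/s}P_u^\eta\,T_u^{1-\eta},\label{eq:key1}\\
\|G_0+\dots+G_u\|_\infty&\le CP_u .\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:lattice}
\sum_\bj A_{\bj,u}^\eta\le C_\eta P_u^\eta .
\end{equation}
Put $x_i=j_i-\beta_i^{-1}\log_2(M_i(u)/P_u)$. Since
$P_u^{2+1/\beta}=\e^2(u+1)M(u)$, we have
\[
A_{\bj,u}=P_u2^{-\Phi(x)},\qquad
\Phi(x)=\max\big\{-\tfrac12(x_1+\dots+x_d),\ \beta_1x_1,\dots,\beta_dx_d\big\}.
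\]
The function $\Phi$ is continuous, positively homogeneous and positive away from $0$.
Hence $\Phi(x)\ge c\sum_i|x_i|$. As $x$ runs through part of a translate of $\bZ^d$,
\eqref{eq:lattice} follows.

Next, $A_{\bj,u}\le T_u$ whenever $|\bj|\ge u$. Indeed, $A_{\bj,u}\le M_i(u)$ for each
$i$, and the geometric mean with weights $\beta/\beta_i$ gives
\[
A_{\bj,u}\le\prod_i\big(M_i(u)2^{-\beta_ij_i}\big)^{\beta/\beta_i}
=\big(2^{-|\bj|}M(u)\big)^\beta .
\]
Therefore, by \eqref{eq:loc},
\[
\|G_u\|_s\le C2^{-u/s}\sum_{|\bj|\ge u}A_{\bj,u}
\le C2^{-u/s}T_u^{1-\eta}\sum_\bj A_{\bj,u}^\eta,
\]
and \eqref{eq:lattice} gives \eqref{eq:key1}. Finally, $A_{\bj,u}$ increases with $u$,
so the coefficients of $G_0+\dots+G_u$ in block $\bj$ are at most $CA_{\bj,u}$ in
modulus. Now \eqref{eq:key2} follows from \eqref{eq:loc} with $s=\infty$ and
\eqref{eq:lattice} with $\eta=1$.
\end{proof}

\subsection{Derivation of the rates}

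The exponent of $\e$ in $\rho_\e$ is at most $2\nu<1$ (see \eqref{eq:rho} for zones
(II) and (III)), so $\e=o(\rho_\e)$. By \eqref{eq:dec} and Theorem~\ref{th:block}, it
suffices to prove that $\|\sum_uG_u\|_p\le C\mu_\e\rho_\e$ for $\e$ small enough.

\paragraph{Zone (I).}
Here $\alpha<1/p$, and \eqref{eq:key1} with $\eta=1$ gives
\[
\sum_{u\ge0}\|G_u\|_p\le C(L_\beta\e^2)^\nu\sum_{u\ge0}(u+1)^\nu2^{-(1/p-\alpha)u}
\le C\rho_\e .
\]

\paragraph{Zones (II) and (III).}
Here $\gamma<1/p\le\alpha$. We split the sum at the integer $U$ of
Lemma~\ref{lem:cross}.

$1^0.$ \emph{Terms with $u>U$.} Choose $\eta\in(0,1)$ so small that
$\gamma':=\eta\alpha+(1-\eta)\gamma<1/p$. For $v\ge1$ we have
$P_{U+v}\le(1+v)2^{\alpha v}P_U$ and $T_{U+v}=2^{\gamma v}T_U$. So \eqref{eq:key1}
gives
\[
\sum_{v\ge1}\|G_{U+v}\|_p\le C\rho_\e\sum_{v\ge1}(1+v)2^{-(1/p-\gamma')v}\le C\rho_\e .
\]

$2^0.$ \emph{Terms with $u\le U$.} Put $H=G_0+\dots+G_U$. For $u\le U$,
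\begin{equation}\label{eq:head}
P_u\le2^{-\alpha(U-u)}P_U\le C\rho_\e\,2^{u/p}\,2^{-(\alpha-1/p)(U-u)} .
\end{equation}
If $\alpha>1/p$, then \eqref{eq:key1} with $\eta=1$ and a geometric series give
$\|H\|_p\le C\rho_\e$. If $p=\infty$, the same bound is \eqref{eq:key2} with $u=U$.

$3^0.$ \emph{The boundary.} There remains the case $\alpha=1/p>0$, that is,
$\varkappa(p)=0$. Then $p=\omega(2+1/\beta)>1$, because $\omega\ge\beta$. We use the
standard splitting from real interpolation. By Proposition~\ref{prop:key} and
\eqref{eq:head}, there is a constant $C_0$ such that, for $0\le v\le U$,
\[
\Big\|\sum_{u\le v}G_u\Big\|_\infty\le C_0\rho_\e2^{v/p},\qquad
\Big\|\sum_{v<u\le U}G_u\Big\|_1\le C\rho_\e\sum_{u>v}2^{u/p-u}\le C_0\rho_\e2^{v/p-v}.
\]
By Markov's inequality, the set $\{|H|>2C_0\rho_\e2^{v/p}\}$ has measure at most
$2^{-v}$, and it is null for $v=U$. Hence
\[
\|H\|_p^p\le(2C_0\rho_\e)^p\Big(1+\sum_{v=0}^{U-1}2^{v+1}2^{-v}\Big)
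\le C\rho_\e^p\,|\ln\e| .
\]
This completes the proof. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:cross}}

The condition $\varkappa(p)>0$ is equivalent to $\alpha<1/p$. Also
$\beta\tau(s)=1/s-\beta(1/\omega-1)$ and $1/p^*=\min\{1/p,1/r_1,\dots,1/r_d\}$. It
follows that:
\begin{itemize}
\item in zone (II), $\gamma=\beta(1/\omega-1)<1/p$ and $\Lambda=L_\beta^\beta$;
\item in zone (III), $\gamma=1/p^*<1/p$ and $\Lambda=\bar L$;
\item in zone (IV), $\gamma\ge1/p$.
\end{itemize}
In zones (II) and (III), put $\varphi=(L_\beta\e^2|\ln\e|)^\nu$, let $x$ solve
$\varphi2^{\alpha x}=\Lambda2^{\gamma x}$, and take $U=\lfloor x\rfloor$. As $\e\to0$,
the ratio $U/|\ln\e|$ tends to $2\nu/((\alpha-\gamma)\ln2)$, which does not depend on
$\vec L$. So, for $\e$ small enough, $T_u=\Lambda2^{\gamma u}$ for $u\ge U$, and
\[
P_U\asymp T_U\asymp\varphi2^{\alpha x}=2^{x/p}\varphi^{1-\lambda}\Lambda^\lambda,
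\qquad\lambda=\frac{\alpha-1/p}{\alpha-\gamma}\in[0,1).
\]
It remains to check that
\begin{equation}\label{eq:rho}
\rho_\e=\varphi^{1-\lambda}\Lambda^\lambda .
\end{equation}
In zone (II), $1/p-\gamma=\beta\tau(p)$ and $\alpha-\gamma=2\beta\nu\tau(2)$. Thus
$\nu(1-\lambda)=\tau(p)/(2\tau(2))$. Since $\beta-\nu=2\beta\nu$, the exponent of
$L_\beta$ is
\[
\nu(1-\lambda)+\beta\lambda=\beta\Big(1-\frac{\tau(p)}{\tau(2)}\Big)
=\frac{1-2/p}{2\tau(2)} .
\]
In zone (III), $\nu(1-\lambda)=\alpha\omega(1/p-1/p^*)/(\alpha-1/p^*)=\mathfrak a$, and
so $\lambda=1-(2+1/\beta)\mathfrak a$. \qed

\subsection{Proof of Lemma \ref{lem:coef}}

Write $N=N_\bj$, $r=r_i$, $m=m_i$ and $1/r'=1-1/r$. Let $S$ index the $k$ largest
values of $|\theta_{\bj,l}|$. If $j_i=0$, H\"older's inequality and \eqref{eq:loc} give
\[
k\theta^*_{\bj,k}\le N\int|f|\sum_{l\in S}|\Psi_{\bj,l}|\le CNL_i(k/N)^{1/r'},
\]
which is the claim.

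Let $j_i\ge1$. With $\hat g(\zeta)=\int g(x)e^{-\mathrm ix\zeta}\,\mathrm dx$, define
$\chi$ by
\[
\hat\chi(\zeta)=\hat\psi(\zeta)\big(e^{-3\mathrm i\zeta/5}-1\big)^{-m}.
\]
Then $\psi$ is the $m$-th difference of $\chi$ with step $-3/5$. On the support of
$\hat\psi$ we have $|e^{-3\mathrm i\zeta/5}-1|\ge2\sin(\pi/5)>1.1$. Bounding
$\hat\chi$ and $\hat\chi''$, we obtain $|\chi(x)|\le B/(1+x^2)$ with
$B=Cm^2(1.1)^{-m}$, where $C$ does not depend on $m$.

Let $\tilde\Psi_{\bj,l}$ be $\Psi_{\bj,l}$ with $\psi$ replaced by $\chi$ in the $i$-th
coordinate, and put $h=3/(5n_{j_i})=\frac652^{-j_i}$. Then
$\Psi_{\bj,l}=\Delta^m_{-h,i}\tilde\Psi_{\bj,l}$, so
\[
\theta_{\bj,l}=N\int_{\bR^d}(\Delta^m_{h,i}f)\,\tilde\Psi_{\bj,l}.
\]
The function $\Delta^m_{h,i}f$ vanishes outside $m+1$ translates of $Q$, and
$\tilde\Psi_{\bj,l}$ is $1$-periodic in each variable. H\"older's inequality and
\eqref{eq:loc} therefore give
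\[
k\theta^*_{\bj,k}\le N\cdot L_ih^{\beta_i}\cdot C(m+1)B\,(k/N)^{1/r'} .
\]
Since $(m+1)B$ is bounded uniformly in $m$, the lemma follows, with a constant
independent of $m_i$. \qed

\end{document}
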